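\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Group determinants of $C_{p^2}\rtimes C_p$]
{The integer group determinants of $C_{p^2}\rtimes C_p$:\\
short proofs, and all values prime to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panraksa recently proved a congruence, an existence theorem and a sharp
divisibility bound for the integer group determinants of $C_{p^2}\rtimes C_p$,
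and classified these determinants for $p=3$ and $p=5$. We give short elementary
proofs of all these results. The congruence is checked on binomials $1-t^ng$,
and Gaussian elimination replaces local reduced norms and strong approximation.
The same arguments determine the values prime to $p$ for every odd $p$, and show
that $p^{2p+3}$ is not a value for $p\ge5$. This answers two of Panraksa's
questions.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $H$ and $F=\sum a_gg\in\Z[H]$, let
$D_H(F)=\det(a_{gh^{-1}})$ be the determinant of left multiplication by $F$.
Taussky-Todd's problem is to describe $S(H)=\{D_H(F):F\in\Z[H]\}$.
Throughout, $p$ is an odd prime and
\[
 G=G_p=\langle x,y\mid x^{p^2}=y^p=1,\ yxy^{-1}=x^{1+p}\rangle,\qquad D=D_G .
\]
For the other noncyclic groups of order $p^3$, see \cite{DP,MPH,MP,MP27}.
Let $\widetilde F\in\Z[C_p]$ be the image of $F\in\Z[G]$ when $x$ is sent to a
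generator and $y$ to $1$. Let $\omega$ be a primitive $p$th root of unity, let
$\cO=\Z[\omega]$, and let $\Nm$ and $\Tr$ be the norm and trace from
$\Q(\omega)$ to $\Q$.

\subsection*{Known results}
The best previous results on $S(G_p)$ are the three main theorems of
Panraksa~\cite{P}.

\begin{mainthm}\label{A}
Let $F\in\Z[G_p]$.
\begin{enumerate}
\item[(a)] If $p\nmid D(F)$, then $D(F)\equiv D_{C_p}(\widetilde F)^p\pmod{p^3}$.
\item[(b)] Every integer $m$ with $m^{p-1}\equiv1\pmod{p^3}$ lies in $S(G_p)$.
\item[(c)] If $p\mid D(F)$, then $p^{2p+3}\mid D(F)$. For $p\ge5$, $p^{2p+3}$
exactly divides $D(p+(1-x)+(1-y)^2)$. For $p=3$, $D(x^4+x^7+x^6y^2)=3^9$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
Let $p=3$.
\begin{enumerate}
\item[(a)] An integer $m$ prime to $3$ lies in $S(G_3)$ if and only if
$m\equiv\pm1\pmod9$ and $mn^3\equiv\pm1\pmod{27}$ for some $n\in\Nm(\cO)$
dividing $m$.
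\item[(b)] The multiples of $3$ in $S(G_3)$ form the set $3^9\Z$.
\end{enumerate}
\end{mainthm}

For $p=5$, identify $\cO/5\cO$ with $\F_5[w]/(w^4)$ by
$\omega\mapsto1+w+w^2/2+w^3/6$. If $\alpha\in\cO$ is prime to $5$ and has image
$\alpha(w)$, let $\ell_3(\alpha)\in\F_5$ be the coefficient of $w^3$ in
$\log(\alpha(w)/\alpha(0))$, where $\log(1+z)=z-z^2/2+z^3/3$. Let $\cN$ be the
set of norms of those $\alpha$ with $\ell_3(\alpha)=0$. Let $\cB$ be the set of
primes $q\equiv1\pmod5$ such that $\ell_3(\gamma)\ne0$ for a generator $\gamma$
of a prime ideal above $q$.

\begin{mainthm}\label{C}
Let $p=5$.
\begin{enumerate}
\item[(a)] An integer $m$ prime to $5$ lies in $S(G_5)$ if and only if
$m^4\equiv1\pmod{25}$ and $(mn^5)^4\equiv1\pmod{125}$ for some $n\in\cN$
dividing $m$.
\item[(b)] The multiples of $5$ in $S(G_5)$ form the set
$5^{14}\Z\cup\bigcup_{q\in\cB}5^{13}q\Z$. In particular $5^{13}\notin S(G_5)$,
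the least positive multiple of $5$ in $S(G_5)$ is $5^{14}$, and the least
positive value of $5$-adic valuation $13$ is $11\cdot5^{13}$.
\end{enumerate}
\end{mainthm}

The only earlier proofs we know are those of \cite{P}. There,
Theorem~\ref{A}(a) is reduced to comparing two characters of
$\F_p[C_p\times C_p]^\times$, which are evaluated on a basis by trace
computations in the $p$th and $p^2$th cyclotomic fields. Theorems~\ref{B}
and~\ref{C} use the local reduced norms of a crossed-product order, strong
approximation for $\mathrm{SL}_p$, and separate constructions for the two
primes.

\subsection*{What is new}
We prove Theorems~\ref{A}, \ref{B} and~\ref{C} in full, assuming no result
of~\cite{P}. There are four simplifications.
\begin{enumerate}
\item Once a variable $t$ is inserted, Theorem~\ref{A}(a) need only be checked
on binomials $1-t^ng$, where it follows from the cycle type of $g$. The argument
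uses no representations or cyclotomic fields, and does not need $p\nmid D(F)$
(Proposition~\ref{cong}).
\item Gaussian elimination over one finite local ring replaces the local norm
computations and strong approximation (Lemma~\ref{lift}).
\item One argument proves Theorems~\ref{B}(a) and~\ref{C}(a)
(Section~\ref{coprime}).
\item One family of elements gives the values in Theorems~\ref{B}(b)
and~\ref{C}(b) (Proposition~\ref{family}).
\end{enumerate}
The proofs also give the following theorem. Part~(a) answers
\cite[Problem~8.1]{P}, and part~(b) answers the last question of
\cite[\S8]{P}. Put
\[
 \cN_p=\{\Nm(\gamma):\gamma\in\cO,\ \gamma\equiv1\ (\mathrm{mod}\ p)\}.
\]

\begin{mainthm}\label{D}\leavevmode
\begin{enumerate}
\item[(a)] For every odd prime $p$, an integer $m$ prime to $p$ lies in
$S(G_p)$ if and only if $m^{p-1}\equiv n^p\pmod{p^3}$ for some $n\in\cN_p$
dividing $m$.
\item[(b)] For every prime $p\ge5$, $p^{2p+3}\notin S(G_p)$.
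\end{enumerate}
\end{mainthm}

Theorem~\ref{A} needs only Sections~\ref{prelim} and~\ref{secA}, and nothing
beyond Frobenius' factorization and the basic arithmetic of $\cO$. The later
sections use three more classical facts. Every unit of $\cO$ is a power of
$\omega$ times a real unit (Kummer's lemma, \cite[Proposition~1.5]{W}). For
$p=5$, $\cO$ is a principal ideal domain \cite[Theorem~11.1]{W}. For $p\ge5$,
$\binom{2p}p\equiv2\pmod{p^3}$ (Wolstenholme's congruence).

\subsection*{Sources of ideas}
Factoring a power series into binomials is a standard device for Witt vectors;
see \cite{Am,KR} for noncommutative relatives. Our use of it was suggested by
the integral group logarithm of Oliver and Taylor, surveyed in \cite{CPT}.
Congruences related to Proposition~\ref{cong}, for abelian and Heisenberg
groups, appear in \cite{DP,DMPP,MPH}. The valuation count in
Theorem~\ref{A}(c) is that of \cite{MPH,P}. From \cite{P} we also keep the
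matrices $T$ and $U$, the shape of the element in Theorem~\ref{A}(b), the choice
of the divisor $n$, the polynomial $f_0$ of Section~\ref{mult}, and the idea of
taking traces of $p$th powers. Lemma~\ref{units} and the case $p=5$ of
Lemma~\ref{delta} are in \cite{P}, with similar proofs.

\section{Notation and the factorization}\label{prelim}

Put $\pi=1-\omega$ and $\Phi(X)=1+X+\dots+X^{p-1}$, and let $v$ be the
$\pi$-adic valuation. Recall that $\cO/\pi\cO=\F_p$, that $\Nm(\pi)=p$, and that
$\pi^{p-1}\equiv-p\pmod{p\pi}$. Nonzero norms are positive, so units have norm
$1$. The conjugates of $\beta\in\cO$ are congruent modulo $\pi$. Hence norms
prime to $p$ are $\equiv1\pmod p$, and
\begin{equation}\label{trace}
 p\mid\Tr\beta\iff\pi\mid\beta .
\end{equation}
For $a\in\Z$ and $\beta\in\cO$, expanding the products gives
\begin{align}
 (a+\pi\beta)^p&\equiv a^p\pmod{p\pi},\label{power}\\
 \Nm(a+p\beta)&\equiv a^{p-1}+pa^{p-2}\Tr\beta\pmod{p^2}.\label{norm}
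\end{align}
If $\pi\mid\beta$, then \eqref{norm} holds modulo $p^3$, because the error is an
integer divisible by $p^2\pi$. Every element of $\pi\cO$ can be written as
\begin{equation}\label{poly}
 k(\omega),\qquad\text{with } k\in\Z[X],\quad \deg k<p,\quad k(1)=0 .
\end{equation}
For $p\nmid a$, let $u_a$ be the Laurent polynomial $(1-X^a)/(1-X)$. Then
$u_a(1)=a$ and $u_a(\omega)$ is a unit. By \eqref{power},
$u_a(\omega)^p\equiv a\pmod p$. Thus \emph{every integer prime to $p$ is
congruent modulo $p$ to a unit of $\cO$}.

The centre and the derived subgroup of $G$ both equal $Z=\langle x^p\rangle$,
and $(x^ay^b)^p=x^{ap}$. Let $U=\diag(1,\omega,\dots,\omega^{p-1})$, and let $T$
be the matrix with
\[
 e_0\mapsto e_1\mapsto\dots\mapsto e_{p-1}\mapsto\omega e_0 .
\]
Then $T^p=\omega I$ and $UT=\omega TU$, so $\rho(x)=T$, $\rho(y)=U$ defines a
representation of $G$. In terms of matrix units,
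\begin{equation}\label{matrixunits}
 \rho\bigl(x^i\Phi(y)x^{-j}\bigr)=pE_{ij}\qquad(0\le i,j<p),
\end{equation}
so $\rho$ is irreducible. Its $p-1$ Galois conjugates differ on $Z$. Together
with the $p^2$ linear characters they are all the irreducible representations,
since $p^2+(p-1)p^2=p^3$.

For $F\in\Z[G]$ let $f(X,Y)$ be its image in $\Z[G/Z]=\Z[X,Y]/(X^p-1,Y^p-1)$. We
call $F$ a \emph{lift} of $f$, and we always write
\[
 c=f(1,1),\qquad \alpha_i=f(\omega^i,\omega)\ \ (i\in\F_p),\qquad
 \alpha_\infty=f(\omega,1),\qquad \Delta=\Delta(F)=\det\rho(F).
\]
Frobenius' theorem \cite{F} says that $D(F)=\prod_\varrho\det\varrho(F)^{\deg\varrho}$,
the product being over the irreducible representations. Hence
\begin{equation}\label{fact}
 D(F)=c\,\Nm(\Delta)^p\prod_{L\in\F_p\cup\{\infty\}}\Nm(\alpha_L),
 \qquad\text{and likewise}\qquad
 D_{C_p}(\widetilde F)=c\Nm(\alpha_\infty).
\end{equation}

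\section{Proof of Theorem~\ref{A}}\label{secA}

\subsection*{Part (a)}
This is the case $H=G$, $\Omega=\langle x^p,y\rangle$ of the following
statement.

\begin{proposition}\label{cong}
Let $H\ne1$ be a finite $p$-group in which $\Omega=\{g:g^p=1\}$ is a subgroup,
and let a tilde denote passage to $H/\Omega$. For every $F\in\Z[H]$,
\[
 D_H(F)\equiv D_{H/\Omega}(\widetilde F)^{|\Omega|/p}\pmod{|H|}.
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the multiplicative group of elements of
$\Z[H][t]/(t^{|H|+1})$ with constant term $1$. It is generated by the binomials
$1-t^ng$ with $n\ge1$ and $g\in H$. Indeed, multiplying
$1+t^n\sum a_gg+\cdots$ by $\prod_g(1-t^ng)^{a_g}$, in any order, removes the
term of degree $n$, and we repeat. We claim that for $P\in\Gamma$,
\begin{equation}\label{series}
 D_H\bigl(P(t)\bigr)\equiv
 D_{H/\Omega}\bigl(\widetilde P(t^p)\bigr)^{|\Omega|/p}
 \pmod{|H|,\ t^{|H|+1}}.
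\end{equation}
Both sides are multiplicative in $P$, so we may take $P=1-sg$ with $s=t^n$.
If $g$ has order $d$, it permutes $H$ in $|H|/d$ cycles of length $d$, and the
left side is $(1-s^d)^{|H|/d}$. If $g\ne1$, then $\tilde g$ has order $d/p$, and
the same rule shows that the right side is also $(1-s^d)^{|H|/d}$. If $g=1$, the
claim is $(1-s)^{|H|}\equiv(1-s^p)^{|H|/p}\pmod{|H|}$. This follows from
$(1-s)^p\equiv1-s^p\pmod p$ by repeatedly taking $p$th powers.

Now take $P=1+t(F-1)$. Both sides of \eqref{series} are polynomials of degree at
most $|H|$, so they are congruent modulo $|H|$ in $\Z[t]$. Put $t=1$.
\end{proof}

\subsection*{Part (b)}
Let $m^{p-1}\equiv1\pmod{p^3}$. By \eqref{power}, the unit
$\varepsilon=u_m(\omega)^p$ satisfies $\varepsilon\equiv m^p\equiv m\pmod{p\pi}$.
Write $\varepsilon=m+pk(\omega)$ with $k$ as in \eqref{poly}. Since
$\Tr k(\omega)=pk(0)$, the sharper form of \eqref{norm} gives
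\[
 1=\Nm(\varepsilon)\equiv m^{p-1}+p^2m^{p-2}k(0)\pmod{p^3}.
\]
Thus $k(0)=pb$ with $b\in\Z$. Put
\[
 h(x)=k(x)-k(0)+k(x^p)+b\,\Phi(x^p),\qquad F=u_m(y)+h(x)\Phi(y).
\]
Then $f=u_m(Y)+k(X)\Phi(Y)$, so $c=m$, $\alpha_\infty=\varepsilon$, and
$\alpha_i=u_m(\omega)$ for $i\in\F_p$. The matrix
$\rho(F)=u_m(U)+p\,h(T)E_{00}$ is lower triangular. As $T,\dots,T^{p-1}$ have
zero diagonal, its diagonal entries are the units $m+pk(\omega)=\varepsilon$ and
$u_m(\omega^j)$, $0<j<p$. So every norm in \eqref{fact} is $1$, and $D(F)=m$.
\qed

\subsection*{Part (c)}
Modulo $\pi$ we have $U=I$ and $(T-I)^p=0$. Hence $\Delta\equiv c^p\pmod\pi$,
and clearly $\alpha_L\equiv c\pmod\pi$. Suppose that $p\mid D(F)$. Then
$p\mid c$, and $\pi$ divides $\Delta$ and every $\alpha_L$. Since
$\omega^r\equiv1-r\pi\pmod{\pi^2}$, there are integers $a,b$ with
$f(\omega^i,\omega^j)\equiv(ai+bj)\pi\pmod{\pi^2}$ for all $i,j$. A linear form
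on $\F_p^2$ vanishes on some line, so $\pi^2$ divides some $\alpha_L$. By
\eqref{fact}, the $p$-adic valuation of $D(F)$ is
\begin{equation}\label{val}
 v_p(c)+\sum_Lv(\alpha_L)+p\,v(\Delta)\ \ge\ 1+(p+2)+p=2p+3 .
\end{equation}

For the examples we use $\det(\diag(d_j)-T)=\prod_jd_j-\omega$.
Let $p\ge5$ and $F=p+(1-x)+(1-y)^2$. Then $c=p$, $v(\alpha_0)=2$, and
$v(\alpha_L)=1$ for $L\ne0$. Here $d_j=1+p+(1-\omega^j)^2\equiv1\pmod{\pi^2}$,
so $v(\Delta)=1$ and equality holds in \eqref{val}.
Let $p=3$ and $F=x^4+x^7+x^6y^2$. Then $\rho(F)=\omega^2U^2-T$, so $\Delta=\pi$.
Also $f=2X+Y^2$, so $c=3$ and $\alpha_0,\alpha_1,\alpha_2,\alpha_\infty$ have
norms $3,3,9,3$. Thus $D(F)=3^9$. \qed

\section{Two lemmas on $\Delta$}

The first lemma shows that only $\Delta$ modulo $p\pi$ matters. The second
computes this residue.

\begin{lemma}\label{lift}
Suppose that $v(\Delta(F))\le1$, and let $\delta\in\cO$ satisfy
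$\delta\equiv\Delta(F)\pmod{p\pi}$. Then $f$ has a lift $F'$ with
$\Delta(F')=\delta$.
\end{lemma}

\begin{proof}
Work over the local ring $\cO/p\pi\cO$. A square matrix of size at least $2$
whose determinant is not divisible by $\pi^2$ has a unit entry. By adding
multiples of rows and columns to other rows and columns, we can make the top
left entry $1$ and clear the rest of its row and column. Repeating this gives
\[
 \rho(F)\equiv B\diag(1,\dots,1,\delta)B'\pmod{p\pi},
\]
where $B,B'$ are products of matrices $I+\beta E_{ij}$ with $i\ne j$ and
$\beta\in\cO$. The last diagonal entry is forced by the determinant. The right
side is a matrix over $\cO$ of determinant exactly $\delta$. Write it as
$\rho(F)+p\pi M$. By \eqref{matrixunits} and $\rho(x^p)=\omega I$, we have
$pM=\rho(W)$ for some $W\in\Z[G]$. Take $F'=F+(1-x^p)W$.
\end{proof}

\begin{lemma}\label{delta}
Let $\theta\in\Z$ be the coefficient of the identity in $f^p$. Then
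\[
 \Delta\equiv\alpha_\infty+\theta-c\pmod{p\pi}.
\]
In particular $\Delta\equiv\alpha_\infty\pmod p$.
\end{lemma}

\begin{proof}
The class function $\tau=\frac1p\tr\rho$ vanishes off $Z$, and
$\tau(x^{ap})=\omega^a$. Compare coefficients of $t^p$ in
\[
 \det\bigl(I-t\rho(F)\bigr)=\exp\Bigl(-p\sum_{n\ge1}\tau(F^n)\frac{t^n}n\Bigr).
\]
The terms of order $r=2,\dots,p$ in the exponential involve only $n<p$, and
$v_p(p^r/r!)\ge2$. Hence $\Delta\equiv\tau(F^p)\pmod{p^2}$.

Let $\psi=\tau-\mathbf 1_Z$, where $\mathbf 1_Z$ is the indicator function of
$Z$. This is a class function with values in $\pi\cO$, and
$\tau(F^p)=\theta+\psi(F^p)$. Expand $F^p=(\sum a_gg)^p$ as a sum over
$p$-tuples. Rotating a tuple conjugates its product, and nonconstant tuples have
orbits of size $p$. Therefore
\[
 \psi(F^p)\equiv\sum_ga_g^p\,\psi(g^p)\equiv\sum_ga_g\,\psi(g^p)
 =\alpha_\infty-c\pmod{p\pi},
\]
because $\psi((x^ay^b)^p)=\omega^a-1$. Finally $f^p\equiv c\pmod p$, so
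$p\mid\theta-c$.
\end{proof}

\section{The values prime to $p$}\label{coprime}

Since units have norm $1$, the set $\cN_p$ consists of the norms of the elements
of $\cO$ that are congruent to a unit modulo $p$.

\begin{proof}[Proof of Theorem~\ref{D}(a)]
Let $m=D(F)$ be prime to $p$. Put $\gamma=\prod_{i\in\F_p}\alpha_i$ and
$n=\Nm(\gamma)$. Then $\gamma=\det f(C,\omega I)$, where $C$ is the permutation
matrix of a $p$-cycle. Over $\F_p$, $C$ is conjugate to a triangular matrix with
diagonal entries $1$. Computing in the $\F_p$-algebra $\cO/p\cO$, we get
\[
 \gamma\equiv f(1,\omega)^p\equiv c\pmod p .
\]
So $n\in\cN_p$. By \eqref{fact}, $m=D_{C_p}(\widetilde F)\,n\Nm(\Delta)^p$, and
so $n\mid m$. Raise this equation to the $p$th power. Theorem~\ref{A}(a) and
$\Nm(\Delta)\equiv1\pmod p$ give $m^p\equiv mn^p\pmod{p^3}$, as required.

Conversely, let $m=cn$ be prime to $p$, with $n\in\cN_p$ and
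$m^{p-1}\equiv n^p\pmod{p^3}$. Since $m^p=c^pn^p$, we have
\begin{equation}\label{mc}
 m\equiv c^p\pmod{p^3}.
\end{equation}
As $c$ is congruent to a unit modulo $p$, we can write $n=\Nm(c+p\beta)$ with
$\beta\in\cO$. By \eqref{norm}, $m\equiv c^p+pc^{p-1}\Tr\beta\pmod{p^2}$. So
$\pi\mid\beta$ by \eqref{mc} and \eqref{trace}. Write $\beta=k(\omega)$ as in
\eqref{poly}, and let $F$ be any lift of
\[
 f=u_c(X)+k(Y)\Phi(X).
\]
Then $f(1,1)=c$, $\alpha_0=c+p\beta$, and all other $\alpha_L$ are units. Hence
$D(F)=m\Nm(\Delta)^p$ and $D_{C_p}(\widetilde F)=c$. By Lemma~\ref{delta},
$\Delta=\alpha_\infty(1+p\xi)$ with $\xi\in\cO$. Now Theorem~\ref{A}(a) and
\eqref{norm} give
\[
 c^p\equiv m\Nm(\Delta)^p\equiv m(1+p^2\Tr\xi)\pmod{p^3}.
\]
So $\pi\mid\xi$, again by \eqref{mc} and \eqref{trace}. By Lemma~\ref{lift},
$f$ has a lift $F'$ for which $\Delta(F')$ is the unit $\alpha_\infty$. Then
$D(F')=m$.
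\end{proof}

To specialize to $p=3$ and $p=5$, we need only the residues of the units. For
$p=5$, the automorphism $\sigma_a\colon\omega\mapsto\omega^a$ acts on $\cO/5\cO$
by $w\mapsto aw$. Thus
\begin{equation}\label{ell}
 \ell_3(\alpha\beta)=\ell_3(\alpha)+\ell_3(\beta),\qquad
 \ell_3(\sigma_a\alpha)=a^3\ell_3(\alpha).
\end{equation}

\begin{lemma}\label{units}
Let $\alpha\in\cO$ be prime to $p$. If $p=3$, then $\alpha$ is congruent to a
unit modulo $p$. If $p=5$, this holds if and only if $\ell_3(\alpha)=0$.
\end{lemma}

\begin{proof}
For $p=3$, the six units $\pm\omega^j$ are distinct modulo $3$, and
$(\cO/3\cO)^\times$ has order $6$.

For $p=5$, the map $\alpha\mapsto(\alpha(0),\log(\alpha(w)/\alpha(0)))$
identifies $(\cO/5\cO)^\times$ with
$\F_5^\times\times(\F_5w\oplus\F_5w^2\oplus\F_5w^3)$. The image of the units
contains $\F_5^\times$. The units $\omega$ and $\omega+\omega^{-1}$ have
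logarithms $w$ and $w^2/2$, so the image contains the kernel of $\ell_3$.
Conversely, $\ell_3$ vanishes on $\omega$, and on real units by \eqref{ell} with
$a=-1$. By Kummer's lemma it vanishes on all units.
\end{proof}

In particular, the definition of $\cB$ does not depend on the choice of
$\gamma$.

\begin{proof}[Proof of Theorems~\ref{B}(a) and~\ref{C}(a)]
By Lemma~\ref{units}, $\cN_3$ is the set of all norms prime to $3$, and
$\cN_5=\cN$. Since $n\equiv1\pmod p$, multiplying by $n^{p(p-1)}$ turns the
condition $m^{p-1}\equiv n^p\pmod{p^3}$ into $(mn^p)^{p-1}\equiv1\pmod{p^3}$.
The condition also implies $m^{p-1}\equiv1\pmod{p^2}$. So both statements are
cases of Theorem~\ref{D}(a).
\end{proof}

\section{The multiples of $p$}\label{mult}

For $p\ge5$ and $\alpha\in\cO$, let $J(\alpha)\in\Z/p^4\Z$ be the residue of
$\Tr(\alpha^p)$. Orthogonality of the characters of $G/Z$ gives
$p^2\theta=c^p+\sum_L\Tr(\alpha_L^p)$. Hence
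\begin{equation}\label{theta}
 p^2\theta\equiv\sum_LJ(\alpha_L)\pmod{p^4}\qquad\text{if }p\mid c .
\end{equation}

\begin{lemma}\label{J}
Let $p\ge5$.
\begin{enumerate}
\item[(i)] If $\alpha$ is $\pi$ times a unit, or if $\pi^2\mid\alpha$, then
$J(\alpha)=0$.
\item[(ii)] If $v(\alpha)=1$ and $\alpha'\equiv\alpha+b\pmod{p\pi}$ with
$b\in p\Z$, then $J(\alpha')=J(\alpha)+p^2b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{trace}, $J(\alpha)$ depends only on $\alpha^p$ modulo $p^3\pi$.

(i) In the first case, Kummer's lemma gives
$\alpha=\omega^j(\omega-\omega^{-1})\varepsilon$ with $\varepsilon$ real. So
$\alpha^p$ is purely imaginary and has trace $0$. In the second case,
\eqref{power} gives $\alpha^p\equiv a^p\pi^{2p}\pmod{p^3\pi}$ for some
$a\in\Z$. By Wolstenholme's congruence,
\[
 \Tr(\pi^{2p})=\sum_{j=0}^{p-1}(1-\omega^j)^{2p}
 =p\Bigl(2-\binom{2p}p\Bigr)\equiv0\pmod{p^4}.
\]

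(ii) We have $p\mid\alpha'-\alpha$ and
$\alpha^{p-1}\equiv\pi^{p-1}\equiv-p\pmod{p\pi}$. So
\[
 (\alpha')^p\equiv\alpha^p+p\alpha^{p-1}(\alpha'-\alpha)
 \equiv\alpha^p-p^2b\pmod{p^3\pi}.
\]
Finally $\Tr(-p^2b)=(1-p)p^2b\equiv p^2b\pmod{p^4}$.
\end{proof}

\begin{proposition}\label{obstruction}
Let $p\ge5$ and $v_p(D(F))=2p+3$. Then $\Nm(\eta)\mid D(F)$ for some
$\eta\in\cO$ that is prime to $p$ and not congruent to a unit modulo $p$.
\end{proposition}

\begin{proof}
Equality holds in \eqref{val}, so $v_p(c)=v(\Delta)=1$. By Lemma~\ref{delta},
also $v(\alpha_\infty)=1$. Suppose that there is no such $\eta$. By
\eqref{fact}, each of $\Delta$ and the $\alpha_L$ is then either divisible by
$\pi^2$, or congruent modulo $p\pi$ to $\pi$ times a unit. Lemma~\ref{J}, with
$b=0$, shows that $J$ vanishes on all of them. So $p^2\mid\theta$ by
\eqref{theta}, and Lemma~\ref{delta} gives
$\Delta\equiv\alpha_\infty-c\pmod{p\pi}$. By Lemma~\ref{J}(ii),
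\[
 0=J(\Delta)-J(\alpha_\infty)=-p^2c\quad\text{in }\Z/p^4\Z .
\]
This contradicts $v_p(c)=1$.
\end{proof}

Such an $\eta$ is not a unit, so $\Nm(\eta)>1$. This proves
Theorem~\ref{D}(b).

\begin{proposition}\label{family}
Let $p\in\{3,5\}$. For every $h\in\Z[Y]$,
\[
 p^{2p+2}\,h(1)\Nm\bigl(\pi-p\,h(\omega)\bigr)\in S(G_p).
\]
\end{proposition}

\begin{proof}
The element $f_0=Y+Y^{-1}-1-X$ has $c=0$ and
\[
 \alpha_\infty=\pi,\qquad \alpha_0=\omega^{-1}\pi^2,\qquad
 \alpha_{\pm1}=\omega^{\mp1}-1,
\]
and, if $p=5$, also $\alpha_{\pm2}=(\omega^{\mp1}-1)(1+\omega^{\pm2})$. Each
$\alpha_L$ with $L\ne0$ is $\pi$ times a unit. Passing to
\[
 f=f_0+h(Y)\Phi(XY)
\]
changes only $c$ and $\alpha_{-1}$, which become $p\,h(1)$ and
$-\pi+p\,h(\omega)$. So every lift $F$ of $f$ has
\[
 D(F)=p^{p+2}\,h(1)\Nm\bigl(\pi-p\,h(\omega)\bigr)\Nm(\Delta)^p .
\]
By Lemma~\ref{delta}, $v(\Delta)=1$. By Lemma~\ref{lift}, it suffices to show
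that $\Delta$ is congruent modulo $p\pi$ to $\pi$ times a unit.

For $p=3$, apply Lemma~\ref{units} to $\Delta/\pi$. For $p=5$, we have
$\alpha_{-1}\equiv-\pi+c\pmod{5\pi}$. By Lemma~\ref{J}, $J(\alpha_{-1})=25c$ and
all other $J(\alpha_L)$ vanish. So $\theta\equiv c\pmod{25}$ by \eqref{theta},
and $\Delta\equiv\pi\pmod{5\pi}$ by Lemma~\ref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(b)]
For $r\in\Z$, the choices $h=r\Phi$ and $h=1+r\Phi$ in
Proposition~\ref{family} give $3^9\cdot3r$ and $3^9(1+3r)$. Since
$D(-F)=-D(F)$, all of $3^9\Z$ occurs. By Theorem~\ref{A}(c), no other multiple
of $3$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
For $r\in\Z$, the choice $h=r\Phi$ gives $5^{14}r$. Now let $q\in\cB$ and
$5\nmid r$, and put $\nu=1-5r/\pi$. Since $v(\nu-1)=3$, we have
$\ell_3(\nu)\ne0$. Cubing permutes $\F_5^\times$, so by \eqref{ell} some
$\gamma$ of norm $q$ has $\ell_3(\gamma)=\ell_3(\nu)$. By Lemma~\ref{units}, we
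may multiply $\gamma$ by a unit so that $\gamma\equiv\nu\pmod5$. Then
$\pi\gamma=\pi-5(r+k(\omega))$ with $k$ as in \eqref{poly}, and $h=r+k$ gives
$5^{13}qr$.

Conversely, by Theorem~\ref{A}(c) we need only show that a value of valuation
$13$ has a prime factor in $\cB$. The element $\eta$ of
Proposition~\ref{obstruction} has $\ell_3(\eta)\ne0$. Since $\cO$ is a principal
ideal domain, $\ell_3(\gamma)\ne0$ for some prime element $\gamma\mid\eta$. The
rational prime $q$ below $\gamma$ divides $D(F)$. The Frobenius automorphism
$\sigma_q$ fixes the ideal $\gamma\cO$, so $q^3\ell_3(\gamma)=\ell_3(\gamma)$ by
\eqref{ell} and Lemma~\ref{units}. Hence $q\equiv1\pmod5$ and $q\in\cB$.

Finally, $11$ is the least prime congruent to $1$ modulo $5$. It lies in $\cB$,
because $\Nm(2+\omega)=11$ and
$\ell_3(2+\omega)=\frac1{18}-\frac1{18}+\frac1{81}\ne0$. This gives the
statements about least values.
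\end{proof}

\end{document}
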